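\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Zb}{\overline{\ZZ}_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{\bf On Lancaster sequences for Dirichlet laws\\ in finite and infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
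We consider the Markov kernels which preserve a Dirichlet distribution or a Dirichlet process and act as a scalar on the orthogonal polynomials of each degree. Describing their sequences of eigenvalues is the problem of Bochner and Lancaster. We find all the parameters for which these sequences form a Choquet simplex, and we identify its extreme points. If the parameter measure has infinite support, the kernels are exactly the mixtures of the identity and of ``founder events'', in which the population is regrown from a finite sample. If it has finitely many atoms, with masses $\alpha_1\leq\alpha_2\leq\cdots$, the sequences form a simplex if and only if $\alpha_1\geq1/2$ or $\alpha_1+\alpha_2\geq2$. In particular, no unique integral representation exists for beta laws outside the range found by Gasper in 1972. The starting point is the simultaneous diagonalization of neutral birth and death kernels by universal polynomials. As an application, we classify the Markov semigroups with a Dirichlet process as invariant law and one eigenvalue per degree.
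\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is concerned with reversible Markov kernels whose invariant law is Dirichlet and whose eigenfunctions are the orthogonal polynomials of this law. In population genetics, such a kernel describes the evolution of type frequencies in a neutral population at equilibrium. In statistics, it describes a bivariate law with given margins and given canonical variables. The question, which goes back to Bochner~\cite{bochner} and Lancaster~\cite{lancaster}, is to decide which eigenvalues can occur.

To be precise, let $\alpha$ be a finite measure of total mass $\theta>0$ on a standard Borel space $E$, not carried by a single point. We write $\cD_\alpha$ for the law of the Dirichlet process with parameter $\alpha$~\cite{ferguson}. This is the random probability measure $X$ on $E$ such that $(X(A_1),\ldots,X(A_k))$ has the Dirichlet distribution with parameters $(\alpha(A_1),\ldots,\alpha(A_k))$ for every measurable partition of $E$. We say that $\alpha$ has \textbf{finite support} if it is carried by finitely many points. It is then a vector $(\alpha_1,\ldots,\alpha_k)$ of positive numbers with $k\geq2$, and $\cD_\alpha$ is the Dirichlet distribution on
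$$
\Delta=\{x\in\RR_+^k:x_1+\cdots+x_k=1\},
$$
which is a beta law when $k=2$. Otherwise we say that $\alpha$ has \textbf{infinite support}.

Let $\cP_n$ be the closure in $\LL^2(\cD_\alpha)$ of the space of polynomials of degree at most $n$ in finitely many of the variables $X(A)$. Let $\cH_n$ be the orthogonal complement of $\cP_{n-1}$ in $\cP_n$, with $\cP_{-1}=\{0\}$. A real sequence $\rho=(\rho_n)_{n\geq0}$ is a \textbf{Lancaster sequence} if there is a Markov kernel $K$, leaving $\cD_\alpha$ invariant, such that
\begin{equation}
\label{eq:lancaster}
Kf=\rho_nf\quad\text{in }\LL^2(\cD_\alpha),\qquad\forall n\geq0,\ \forall f\in\cH_n.
\end{equation}
These sequences form a convex set $\cL(\alpha)$. The classical solutions of Lancaster's problem all have the same form: every sequence is, in exactly one way, a mixture of explicit extreme sequences. In other words, the set of sequences is a \textbf{simplex} in the sense of Choquet~\cite{phelps}.

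The basic example of such a kernel is the \textbf{founder event} of size $N$. Given the state $x$, draw $N$ independent points $z_1,\ldots,z_N$ with law $x$, and then draw the new state from $\cD_{\alpha+\delta_{z_1}+\cdots+\delta_{z_N}}$. Equivalently, regrow the population from these $N$ individuals with a P\'olya urn. This kernel $G_N$ has eigenvalues
\begin{equation}
\label{eq:r}
r_n(N)=\prod_{j=0}^{n-1}\frac{N-j}{\theta+N+j},\qquad n\geq0.
\end{equation}
We let $G_\infty$ be the identity kernel, and we put $r_n(\infty)=1$ and $\Zb=\ZZ_+\cup\{\infty\}$.

Lancaster's problem was solved for the normal law in~\cite{sarmanov} and for gamma laws in~\cite{griffiths}. For the beta law with parameters $\alpha_1\leq\alpha_2$, the symmetric case with $\alpha_1\geq1/2$ is due to Bochner~\cite{bochner}. Gasper~\cite{gasper} proved that the extreme sequences are the values of the normalized Jacobi polynomials as soon as
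\begin{equation}
\label{eq:gasper}
\alpha_1\geq\tfrac12\qquad\text{or}\qquad\alpha_1+\alpha_2\geq2,
\end{equation}
and that his product formula is not positive otherwise. Other approaches are given in~\cite{bakry-huet,cgl}, and the connection with Gibbs samplers is discussed in~\cite{dks,letac}. The work closest to ours is that of Griffiths and Span\`o~\cite{gs13}. They extended Gasper's representation to $k\geq3$ under sufficient conditions on $\alpha$, which hold in particular when all the $\alpha_i$ are at least $1/2$. They also showed that the mixtures of the sequences~\eqref{eq:r} are Lancaster sequences in every dimension. To our knowledge, three questions have remained open. What is the exact range of Gasper's representation when $k\geq3$? Does another representation take over outside this range, even for beta laws? What are the Lancaster sequences of a Dirichlet process?

Our main results answer these three questions. If $\alpha$ has infinite support, then $\cL(\alpha)$ is a simplex whose extreme points are the sequences $r(N)$, $N\in\Zb$ (Theorem~\ref{thm:infinite}). This is an analogue for the Dirichlet process of Schoenberg's theorem on the Hilbert sphere~\cite{schoenberg}. If $\alpha$ has finite support, then Gasper's representation holds exactly when the \emph{two smallest} masses satisfy~\eqref{eq:gasper}, and in all other cases $\cL(\alpha)$ is not a simplex (Theorem~\ref{thm:finite}). In these last cases we do not list the extreme points. What we prove is that a solution of the classical form does not exist.

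The method comes from the work of Champagnat, Diaconis and Miclo~\cite{cdm} on neutral two-type populations. They observed that a single family of polynomials, satisfying one relation for births and one for deaths, separates the variables for all the chains built from uniform births and deaths. They also observed that the polynomial of degree $n$ vanishes on populations of fewer than $n$ individuals. We use this structure in the reverse direction. The vanishing makes the table of eigenvalues triangular, so that \emph{any} kernel satisfying~\eqref{eq:lancaster} induces on finite samples a signed combination of neutral death and birth kernels. The signs can then be read on samples made of rare types.

Founder events are studied in Section~\ref{sec:founder}. In Section~\ref{sec:poly} we introduce the universal polynomials and deduce a criterion valid for all finite supports. The two main theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:semigroups} we apply them to continuous time, and show that the only semigroups are those of Fleming--Viot diffusions interspersed with founder events. The notation is summarized in Appendix~\ref{sec:notation}.

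\section{Preliminary: founder events}
\label{sec:founder}

The facts collected in this section are known (see~\cite{dks,khare-zhou,gs13}, and~\cite{peccati} for the spaces $\cH_n$ in infinite dimension). We include their short proofs.

We write $(a)_n=a(a+1)\cdots(a+n-1)$ and $a_{[n]}=a(a-1)\cdots(a-n+1)$, so that $r_n(N)=N_{[n]}/(\theta+N)_n$. For $l\in\ZZ_+^k$ we put $|l|=\sum_il_i$, $l!=\prod_il_i!$, $x^l=\prod_ix_i^{l_i}$, and we use the same product convention for rising and falling factorials. Note that
\begin{equation}
\label{eq:triangular}
r_n(N)>0\ \text{ if }n\leq N,\qquad r_n(N)=0\ \text{ if }n>N,\qquad\lim_{N\to\infty}r_n(N)=1.
\end{equation}
In particular, $r_n$ is continuous on the compact space $\Zb$.

Assume first that $\alpha$ has finite support. Let $\cS_N=\{l\in\ZZ_+^k:|l|=N\}$, and let $m_x(l)=|l|!\,x^l/l!$ be the multinomial weights. Then $G_N(x,\cdot)=\sum_{l\in\cS_N}m_x(l)\cD_{\alpha+l}$. We denote by $Q_n(x,y)=\sum_jf_j(x)f_j(y)$ the reproducing kernel of $\cH_n$, where $(f_j)$ is an orthonormal basis of this space.

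\begin{prop}
\label{prop:G}
Assume that $\alpha$ has finite support. Then $G_Nf=r_n(N)f$ for all $f\in\cH_n$, and the density of $G_N(x,\cdot)$ with respect to $\cD_\alpha$ is
\begin{equation}
\label{eq:xi}
\xi_N(x,y)=N!\,(\theta)_N\sum_{l\in\cS_N}\frac{x^ly^l}{l!\,(\alpha)_l}=\sum_{n=0}^Nr_n(N)Q_n(x,y).
\end{equation}
\end{prop}

\begin{proof}
The density of $\cD_{\alpha+l}$ with respect to $\cD_\alpha$ is $(\theta)_{|l|}\,y^l/(\alpha)_l$. This gives the first expression of $\xi_N$, and shows that $G_N$ is self-adjoint. If $|a|=n$, the image under $G_N$ of the monomial $x^a$ is
$$
\frac1{(\theta+N)_n}\sum_{l\in\cS_N}m_x(l)\,(\alpha+l)_a.
$$
Now $(\alpha+l)_a-l_{[a]}$ is a linear combination of the $l_{[b]}$ with $|b|<n$, and $\sum_{l\in\cS_N}m_x(l)l_{[b]}=N_{[|b|]}x^b$. Hence $G_N$ preserves each $\cP_n$, and $G_N-r_n(N)\mathrm{Id}$ maps $\cP_n$ into $\cP_{n-1}$. By self-adjointness $G_N$ also preserves $\cH_n$, so it equals $r_n(N)\mathrm{Id}$ there. The second expression of $\xi_N$ follows.
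\end{proof}

Let now $\alpha$ be arbitrary. By a \emph{partition} we mean a finite measurable partition $\cA$ of $E$ into at least two sets of positive measure. We write $\alpha^\cA$ for the vector of their masses. The corresponding spaces of orthogonal polynomials are seen as subspaces $\cH_n(\cA)$ of $\LL^2(\cD_\alpha)$. Finally, $\cC(\alpha)=\RR_+\cL(\alpha)$ is the cone generated by the Lancaster sequences.

\begin{cor}
\label{cor:basic}
\leavevmode
\begin{description}
\item[\textmd{(a)}] The space $\cH_n$ is the closed linear span of the spaces $\cH_n(\cA)$, and $r(N)\in\cL(\alpha)$ for all $N\in\Zb$.
\item[\textmd{(b)}] The set $\cL(\alpha)$ is convex and stable under termwise products, and $\cL(\alpha)\subset\cL(\alpha^\cA)$ for every partition $\cA$.
\item[\textmd{(c)}] If $\alpha$ has finite support, then $\cL(\alpha)$ is compact for termwise convergence. Moreover, a sequence $\rho$ with finitely many nonzero terms belongs to $\cC(\alpha)$ if and only if $\sum_n\rho_nQ_n\geq0$ on $\Delta^2$.
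\end{description}
\end{cor}

\begin{proof}
If $X$ has law $\cD_\alpha$, its conditional law given a sample $z_1,\ldots,z_N$ drawn from it is $\cD_{\alpha+\delta_{z_1}+\cdots+\delta_{z_N}}$~\cite{ferguson}. The states before and after a founder event are therefore i.i.d.\ given the sample, and $G_N$ is reversible for $\cD_\alpha$. On functions of $(X(A))_{A\in\cA}$ it acts as the founder kernel of $\alpha^\cA$, hence as $r_n(N)\mathrm{Id}$ on $\cH_n(\cA)$. Since $r_0(N)>\cdots>r_N(N)$, taking $N$ large shows that $\cH_n(\cA)$ and $\cH_m(\cA')$ are orthogonal for $n\neq m$ and all $\cA,\cA'$. The spaces $\cH_m(\cA)$ with $m\leq n$ span a dense subspace of $\cP_n$, and~(a) follows.

The first two claims of~(b) are obtained by mixing and composing kernels. For the third, let $(X,Y)$ have law $\cD_\alpha(dx)K(x,dy)$. By~(a), $\EE[f(Y)\mid X]=\rho_nf(X)$ for $f\in\cH_n(\cA)$. The right-hand side depends only on $(X(A))_{A\in\cA}$, so the identity persists when we condition on this vector only.

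In the finite case, $\rho\in\cL(\alpha)$ means that some probability measure on the compact set $\Delta^2$ has both margins equal to $\cD_\alpha$ and satisfies
$$
\EE[g(X)f(Y)]=\rho_n\int fg\,d\cD_\alpha
$$
for all $f\in\cH_n$ and all polynomials $g$. These conditions pass to weak limits and imply $|\rho_n|\leq1$, which gives compactness. If $\rho$ has finitely many nonzero terms, the only signed measure with these moments has the continuous density $\sum_n\rho_nQ_n$ with respect to $\cD_\alpha\otimes\cD_\alpha$, and the latter measure has full support.
\end{proof}

\section{On a family of universal polynomials}
\label{sec:poly}

Throughout this section $\alpha$ has finite support, and $e_1,\ldots,e_k$ is the canonical basis of $\RR^k$. For $f\in\cH_n$ and $l\in\ZZ_+^k$, we set
$$
P_f(l)=(\theta+|l|)_n\int f\,d\cD_{\alpha+l}.
$$
The formula for Dirichlet moments shows that $P_f$ is a polynomial in $l$. These are the multivariate Hahn polynomials of Karlin and McGregor~\cite{karlin-mcgregor}. For $k=2$ and $\alpha=0$, the two relations in~(b) below are those which define the universal polynomials of~\cite{cdm}.

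\begin{prop}
\label{prop:poly}
Let $f\in\cH_n$ and $N\geq0$.
\begin{description}
\item[\textmd{(a)}] For all $x\in\Delta$, $\sum_{l\in\cS_N}m_x(l)P_f(l)=N_{[n]}f(x)$.
\item[\textmd{(b)}] For all $l\in\cS_N$,
\begin{align}
\sum_{i=1}^k(\alpha_i+l_i)P_f(l+e_i)&=(\theta+N+n)P_f(l),\label{eq:birth}\\
\sum_{i=1}^kl_i\,P_f(l-e_i)&=(N-n)P_f(l).\label{eq:death}
\end{align}
\item[\textmd{(c)}] The function $P_f$ vanishes on $\cS_N$ if $N<n$. The restrictions to $\cS_N$ of the functions $P_g$, for $g\in\cH_m$ and $0\leq m\leq N$, span $\RR^{\cS_N}$.
\end{description}
\end{prop}

\begin{proof}
Point~(a) is the identity $G_Nf=r_n(N)f$ multiplied by $(\theta+N)_n$. The monomials $x^l$, $l\in\cS_N$, form a basis of $\cP_N$. Hence the map $T_N:\varphi\mapsto\sum_{l\in\cS_N}m_x(l)\varphi(l)$ is an isomorphism from $\RR^{\cS_N}$ onto $\cP_N$, and~(c) follows from~(a).

Comparing densities gives $\sum_i(\alpha_i+l_i)\cD_{\alpha+l+e_i}=(\theta+N)\cD_{\alpha+l}$. Together with $(\theta+N)(\theta+N+1)_n=(\theta+N+n)(\theta+N)_n$, this proves~\eqref{eq:birth}. Relation~\eqref{eq:death} for $N=0$ follows from~(c). For $N\geq1$, we have $l_i\,m_x(l)=Nx_i\,m_x(l-e_i)$, so that $T_N$ sends the left-hand side of~\eqref{eq:death} to
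$$
N\,T_{N-1}P_f=N(N-1)_{[n]}f=(N-n)N_{[n]}f.
$$
This is also the image of the right-hand side.
\end{proof}

For $0\leq M\leq N$, let $\Pi_{M,N}$ be the following neutral Markov kernel on $\cS_N$. First, $N-M$ individuals chosen uniformly are removed. Then $N-M$ individuals are added one at a time, a newborn in a population $s$ having type $i$ with probability $(\alpha_i+s_i)/(\theta+|s|)$. Summing over the intermediate population $s$, we get
\begin{equation}
\label{eq:Pi}
\Pi_{M,N}(l,l')=\gamma_{M,N}\sum_{\substack{s\in\cS_M\\ s\leq l,\ s\leq l'}}\ \prod_{i=1}^k\binom{l_i}{s_i}\frac{(\alpha_i+s_i)_{l'_i-s_i}}{(l'_i-s_i)!},
\end{equation}
where
$$
\gamma_{M,N}=\binom NM^{-1}\frac{(N-M)!}{(\theta+M)_{N-M}}>0.
$$
By~\eqref{eq:triangular}, for any real sequence $\rho$ and any $N$, the triangular system
\begin{equation}
\label{eq:c}
\sum_{M=0}^Nc_{M,N}(\rho)\,r_n(M)=\rho_n\,r_n(N)^2,\qquad0\leq n\leq N,
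\end{equation}
has a unique solution. The equality~\eqref{eq:c} also holds for $n>N$, both sides being zero. It will be essential that $c_{M,N}(\rho)$ and $\gamma_{M,N}$ depend on $\alpha$ \emph{only through its total mass}.

The next result is the form in which we use Proposition~\ref{prop:poly}. The transfer of Lancaster sequences between $\Delta$ and $\cS_N$ by sampling is taken from~\cite{gs13}.

\begin{prop}
\label{prop:criterion}
A sequence $\rho$ with $\rho_0=1$ belongs to $\cL(\alpha)$ if and only if, for all $N\geq0$, the matrix
$$
\Gamma_N=\sum_{M=0}^Nc_{M,N}(\rho)\,\Pi_{M,N}
$$
has nonnegative entries.
\end{prop}

\begin{proof}
Let $f\in\cH_n$ with $n\leq N$. By~\eqref{eq:death}, a death in a population of size $j$ multiplies $P_f$ by $(j-n)/j$ in expectation. By~\eqref{eq:birth}, a birth in a population of size $j$ multiplies it by $(\theta+j+n)/(\theta+j)$. Therefore, on $\cS_N$,
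$$
\Pi_{M,N}P_f=\frac{M_{[n]}}{N_{[n]}}\,\frac{(\theta+N)_n}{(\theta+M)_n}\,P_f=\frac{r_n(M)}{r_n(N)}\,P_f,
$$
and~\eqref{eq:c} gives
\begin{equation}
\label{eq:Gamma}
\Gamma_NP_f=\rho_n\,r_n(N)\,P_f.
\end{equation}

Assume that $K$ satisfies~\eqref{eq:lancaster}, and consider the nonnegative matrix
$$
\Gamma'_N(l,l')=\int\cD_{\alpha+l}(dx)\int K(x,dy)\,m_y(l'),\qquad l,l'\in\cS_N.
$$
Since $\cD_{\alpha+l}$ is absolutely continuous with respect to $\cD_\alpha$, Proposition~\ref{prop:poly}~(a) yields
$$
\Gamma'_NP_f(l)=N_{[n]}\,\rho_n\int f\,d\cD_{\alpha+l}=\rho_n\,r_n(N)\,P_f(l).
$$
By~\eqref{eq:Gamma} and Proposition~\ref{prop:poly}~(c), $\Gamma_N=\Gamma'_N$.

Conversely, if $\Gamma_N$ is nonnegative, it is stochastic by~\eqref{eq:Gamma} for $n=0$. The Markov kernel $\sum_{l,l'\in\cS_N}m_x(l)\Gamma_N(l,l')\cD_{\alpha+l'}$ then acts on $\cH_n$ as multiplication by $\rho_nr_n(N)^2$, for every $n\geq0$. In particular it preserves the integrals of polynomials, and hence $\cD_\alpha$. Thus $(\rho_nr_n(N)^2)_n\in\cL(\alpha)$, and we conclude by letting $N\to\infty$ and using Corollary~\ref{cor:basic}~(c).
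\end{proof}

\section{Lancaster sequences of Dirichlet laws}
\label{sec:main}

\subsection{The case of infinite support}
\label{sec:infinite}

Here the answer depends on $\alpha$ only through $\theta$.

\begin{thm}
\label{thm:infinite}
\leavevmode
\begin{description}
\item[\textmd{(a)}] Assume that $\alpha$ has infinite support. Then $\rho\in\cL(\alpha)$ if and only if there is a probability measure $p$ on $\Zb$ such that
\begin{equation}
\label{eq:mixture}
\rho_n=p_\infty+\sum_{N=n}^\infty p_N\,\frac{N_{[n]}}{(\theta+N)_n},\qquad\forall n\geq0.
\end{equation}
The measure $p$ is unique, and the corresponding kernel is $\sum_{N\in\Zb}p_NG_N$.
\item[\textmd{(b)}] A sequence has the form~\eqref{eq:mixture} if and only if it is a Lancaster sequence of the symmetric Dirichlet distribution $\cD_{(\theta/k,\ldots,\theta/k)}$ for infinitely many $k$.
\end{description}
\end{thm}

We need two lemmas. The first one is the main step.

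\begin{lem}
\label{lem:signs}
Let $\rho$ be a sequence with the following property. For all $m\geq0$ and $\varepsilon>0$, we have $\rho\in\cL(\alpha')$ for some $\alpha'$ with finite support and total mass $\theta$, having at least $m+2$ atoms, $m$ of which have mass at most $\varepsilon$. Then $c_{m,N}(\rho)\geq0$ for all $0\leq m\leq N$.
\end{lem}

\begin{proof}
Fix $m\leq N$ and $\varepsilon>0$, and take $\alpha'$ as in the statement. Let $I$ be a set of $m$ types of mass at most $\varepsilon$, and let $a\neq b$ be two types outside $I$. We look at the entry of $\Gamma_N$ indexed by
$$
l=\sum_{i\in I}e_i+(N-m)e_a,\qquad l'=\sum_{i\in I}e_i+(N-m)e_b.
$$
A population $s$ with $s\leq l$ and $s\leq l'$ is the indicator of a subset $I\setminus J$ of $I$. Hence $\Pi_{M,N}(l,l')=0$ for $M>m$, while for $M\leq m$ formula~\eqref{eq:Pi} reads
$$
\Pi_{M,N}(l,l')=\gamma_{M,N}\,\frac{(\alpha'_b)_{N-m}}{(N-m)!}\sum_{\substack{J\subset I\\|J|=m-M}}\ \prod_{i\in J}\alpha'_i.
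$$
The middle factor is positive and does not depend on $M$. Dividing by it, we deduce from Proposition~\ref{prop:criterion} that
$$
\gamma_{m,N}\,c_{m,N}(\rho)\geq-\sum_{M=0}^{m-1}\gamma_{M,N}\,|c_{M,N}(\rho)|\binom mM\varepsilon^{m-M}.
$$
No quantity in this inequality depends on $\alpha'$, so we may let $\varepsilon\to0$.
\end{proof}

\begin{lem}
\label{lem:unique}
\leavevmode
\begin{description}
\item[\textmd{(a)}] For $j\geq0$, let $\varphi_j(N)=1/(\theta+N+j)$, with $\varphi_j(\infty)=0$. Then $1-r_1,\ldots,1-r_n$ and $\varphi_0,\ldots,\varphi_{n-1}$ span the same space of functions on $\Zb$.
\item[\textmd{(b)}] A finite signed measure $\kappa$ on $\Zb$ which annihilates the constants and all the $\varphi_j$, $j\geq1$, is zero.
\end{description}
\end{lem}

\begin{proof}
By partial fractions, $1-r_1,\ldots,1-r_n$ belong to the span of $\varphi_0,\ldots,\varphi_{n-1}$. They are linearly independent, because $r_0,\ldots,r_n$ are so by~\eqref{eq:triangular}. This proves~(a).

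For~(b), the function $h(s)=\sum_{N<\infty}\kappa_Ns^N$ is continuous on $[0,1]$, and
$$
\int_0^1s^{j-1}s^\theta h(s)\,ds=\int\varphi_j\,d\kappa=0,\qquad\forall j\geq1.
$$
Thus $h=0$, and $\kappa_N=0$ for all finite $N$. Since $\kappa$ has total mass zero, $\kappa_\infty=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
For any parameter of mass $\theta$, the kernel $\sum_Np_NG_N$ has the eigenvalues~\eqref{eq:mixture}, by Corollary~\ref{cor:basic}~(a). This gives one implication in both~(a) and~(b). The uniqueness of $p$ follows from Lemma~\ref{lem:unique}.

For the other implications, we first check the assumption of Lemma~\ref{lem:signs}. In~(b) it is clear. In~(a), $\alpha$ has either infinitely many atoms or a nonzero diffuse part. In both cases there is an infinite sequence of disjoint sets of positive measure, and their measures tend to $0$. We can thus find a partition with at least $m+2$ cells, $m$ of which have mass at most $\varepsilon$, and apply Corollary~\ref{cor:basic}~(b).

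By Lemma~\ref{lem:signs} and~\eqref{eq:c}, $p^{(N)}=\sum_{M\leq N}c_{M,N}(\rho)\delta_M$ is a probability measure on $\Zb$ such that
$$
\int r_n\,dp^{(N)}=\rho_n\,r_n(N)^2,\qquad\forall n\geq0.
$$
Let $p$ be a weak limit point of $(p^{(N)})_N$. Since $r_n$ is continuous on $\Zb$ and $r_n(N)\to1$, we obtain $\rho_n=\int r_n\,dp$, which is~\eqref{eq:mixture}.
\end{proof}

The eigenvalues of the neutral chains of~\cite{cdm} are ordered by degree. For a Dirichlet process, such an ordering holds for every kernel satisfying~\eqref{eq:lancaster}.

\begin{cor}
\label{cor:order}
If $\alpha$ has infinite support, then $\cL(\alpha)$ is compact and every $\rho\in\cL(\alpha)$ satisfies
$$
1=\rho_0\geq\rho_1\geq\rho_2\geq\cdots\geq0.
$$
If $\rho_n=\rho_{n+1}$ for some $n$, then $\rho_m=\rho_n$ for all $m\geq n$.
\end{cor}

\begin{proof}
The set $\cL(\alpha)$ is a continuous image of the compact set of probability measures on $\Zb$. For finite $N$, the difference
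$$
r_n(N)-r_{n+1}(N)=r_n(N)\,\frac{\theta+2n}{\theta+N+n}
$$
is nonnegative, and it is positive for $N\geq n$. So $\rho_n=\rho_{n+1}$ forces $p_N=0$ for $n\leq N<\infty$.
\end{proof}

\subsection{The case of finite support}
\label{sec:finite}

We now label the types so that $\alpha_1\leq\alpha_2\leq\cdots\leq\alpha_k$. Let $\beta$ be the beta law with parameters $(\alpha_1,\theta-\alpha_1)$, which is the law of $x_1$ under $\cD_\alpha$. Let $R_n$ be its orthogonal polynomial of degree $n$, normalized by $R_n(1)=1$. We denote by $\rho^{\rm ind}=(1,0,0,\ldots)$ the Lancaster sequence of the independent coupling.

\begin{thm}
\label{thm:finite}
Assume that $\alpha$ has finite support. The following properties are equivalent.
\begin{description}
\item[\textmd{(a)}] $\alpha_1\geq1/2$ or $\alpha_1+\alpha_2\geq2$.
\item[\textmd{(b)}] $\cL(\alpha)$ is the set of the sequences $\big(\int R_n\,d\nu\big)_{n\geq0}$, where $\nu$ is a probability measure on $[0,1]$.
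\item[\textmd{(c)}] Every element of $\cL(\alpha)$ is the barycenter of exactly one probability measure on the extreme points of $\cL(\alpha)$.
\item[\textmd{(d)}] The sequence $\rho^{\rm ind}$ is the barycenter of exactly one probability measure on the extreme points of $\cL(\alpha)$.
\end{description}
\end{thm}

For $k=2$, the equivalence of~(a) and~(b) is Gasper's theorem. The implication from~(d) to~(a) appears to be new even in this case. Let us state two consequences before turning to the proof.

\begin{rem}
\label{rem:nofamily}
When~(a) fails, no other family can play the role of the sequences $(R_n(z))_n$. Suppose indeed that mixing some measurable family of sequences, indexed by a measurable space $T$, gave a bijection from the probability measures on $T$ onto $\cL(\alpha)$. Then $\cC(\alpha)$ would be isomorphic to the cone of finite measures on $T$, hence a lattice for its own order. By Choquet's uniqueness theorem~\cite[Section~10]{phelps}, this implies~(c).
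\end{rem}

\begin{example}
For the symmetric parameter $(\theta/k,\ldots,\theta/k)$, the Lancaster set is a simplex exactly when $k\leq2\theta$, with extreme points indexed by $[0,1]$. It is not a simplex for any larger $k$. Nevertheless, by Theorem~\ref{thm:infinite}~(b), the intersection of these sets over all $k$ is again a simplex, with countably many extreme points.
\end{example}

The proof uses two published results. The first is Choquet's existence theorem~\cite[Section~3]{phelps}: every point of a metrizable compact convex subset of a locally convex space is the barycenter of a probability measure carried by the extreme points. The second is the following.

\begin{thm}[Gasper~\cite{gasper}]
\label{thm:gasper}
Let $0<a\leq b$, and let $R_n$ be the orthogonal polynomials of the beta law with parameters $(a,b)$, normalized by $R_n(1)=1$. The following are equivalent:
\begin{description}
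\item[\textmd{(i)}] for all $s,t\in[0,1]$, there is a probability measure $\omega$ on $[0,1]$ such that $R_n(s)R_n(t)=\int R_n\,d\omega$ for all $n\geq0$;
\item[\textmd{(ii)}] $a\geq1/2$ or $a+b\geq2$.
\end{description}
\end{thm}

Here $R_n(z)$ is proportional to the Jacobi polynomial $P_n^{(b-1,a-1)}(2z-1)$. To any polynomial $f$ in one variable, we associate the finitely supported sequence $\rho^f$ and the function $K_f$ on $\Delta^2$ given by
$$
\rho^f_n=\int fR_n\,d\beta,\qquad K_f(x,y)=\sum_n\rho_n^f\,Q_n(x,y).
$$
Note that $\rho^1=\rho^{\rm ind}$ and $K_1=1$. By Corollary~\ref{cor:basic}~(c),
\begin{equation}
\label{eq:cone}
\rho^f\in\cC(\alpha)\quad\Longleftrightarrow\quad K_f\geq0\text{ on }\Delta^2.
\end{equation}
For $u\in\RR_+^k$ and $N\geq0$, we also set
\begin{equation}
\label{eq:mu}
\mu_N(u)=N!\,(\alpha_1)_N\sum_{l\in\cS_N}\frac{u^l}{l!\,(\alpha)_l}.
\end{equation}

\begin{lem}
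\label{lem:vertex}
\leavevmode
\begin{description}
\item[\textmd{(a)}] For every polynomial $f$, $K_f(e_1,y)=f(y_1)$.
\item[\textmd{(b)}] If $f(z)=z^N$, then $K_f(x,y)=\mu_N(x_1y_1,\ldots,x_ky_k)$.
\item[\textmd{(c)}] For every $\rho\in\cC(\alpha)$, there is a unique finite signed measure $\nu_\rho$ on $[0,1]$ such that $\rho_n=\int R_n\,d\nu_\rho$ for all $n$, and this measure is nonnegative.
\end{description}
\end{lem}

\begin{proof}
By~\eqref{eq:xi}, $\sum_{n\leq N}r_n(N)Q_n(e_1,y)=(\theta)_N\,y_1^N/(\alpha_1)_N$ for all $N$. This system is triangular, so $Q_n(e_1,y)$ is a polynomial in $y_1$ of degree exactly $n$. As it belongs to $\cH_n$, it equals $\zeta_nR_n(y_1)$ for some $\zeta_n\neq0$. The reproducing property applied to $R_n(y_1)$ gives $1=\zeta_n\int R_n^2\,d\beta$. Hence $K_f(e_1,y)$ is the orthogonal expansion of $f(y_1)$, which is~(a).

This also shows that a finite linear combination of the $Q_n$ is determined by its values for $x=e_1$. The two sides of~(b) are such combinations, the right-hand one being $(\alpha_1)_N\,\xi_N/(\theta)_N$. Both equal $y_1^N$ for $x=e_1$, and~(b) follows.

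If $\rho\in\cC(\alpha)$, then $(\rho_nr_n(N))_n\in\cC(\alpha)$ by Corollary~\ref{cor:basic}, so that $\sum_n\rho_nr_n(N)Q_n\geq0$. Taking $x=e_1$, we see that
$$
\nu_N=\Big(\sum_n\rho_n\,r_n(N)\,\zeta_nR_n\Big)\beta
$$
is a nonnegative measure of mass $\rho_0$ with $\int R_n\,d\nu_N=\rho_nr_n(N)$. Any weak limit point can be taken as $\nu_\rho$. Uniqueness follows from the density of polynomials in $C([0,1])$.
\end{proof}

The next lemma holds for all values of $\alpha$. It expresses that the points $(e_1,y)$ are in the Choquet boundary of the space of functions $K_f$, once points which these functions do not separate have been identified.

\begin{lem}
\label{lem:boundary}
Let $z\in[0,1]$.
\begin{description}
\item[\textmd{(a)}] Let $\lambda$ be a probability measure on $\Delta^2$ such that $\int K_g\,d\lambda=g(z)$ for all polynomials $g$. Then $K_g=g(z)$ $\lambda$-almost surely, for all polynomials $g$.
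\item[\textmd{(b)}] For every polynomial $f$,
$$
\inf\{g(z):g\text{ polynomial},\ K_g\geq\max(K_f,0)\text{ on }\Delta^2\}=\max(f(z),0).
$$
\end{description}
\end{lem}

\begin{proof}
Write $u_i=x_iy_i$ and $S(u)=(\sum_i\sqrt{u_i})^2$. We first bound $\mu_N$ from below. Let $A$ be an integer with $A\geq\alpha_k$. Then $(\alpha_i)_j\leq j!\,(j+1)^A$ for all $i$ and $j$, and $(\alpha_1)_N\geq\alpha_1N!/N$ for $N\geq1$. Since $\cS_N$ has at most $(N+1)^k$ elements, the Cauchy--Schwarz inequality and the multinomial formula give
\begin{equation}
\label{eq:growth}
\mu_N(u)\geq\frac{\alpha_1}{N(N+1)^{kA}}\sum_{l\in\cS_N}\Big(\frac{N!}{l!}\Big)^2u^l\geq\frac{\alpha_1}{N(N+1)^{kA+k}}\,S(u)^N.
\end{equation}

By Lemma~\ref{lem:vertex}~(b), the assumption of~(a) means that $\int\mu_N(u)\,d\lambda=z^N$ for all $N$. In view of~\eqref{eq:growth}, $\int S(u)^Nd\lambda$ is at most $z^N$ times a polynomial in $N$. Hence $S(u)\leq z$ almost surely. As $\alpha_1$ is the smallest mass, we then have almost surely
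$$
\mu_1(u)=\sum_i\frac{\alpha_1}{\alpha_i}\,u_i\leq\sum_iu_i\leq S(u)\leq z.
$$
But $\int\mu_1(u)\,d\lambda=z$, so these three inequalities are almost surely equalities. This forces $u=ze_i$ for some $i$ with $\alpha_i=\alpha_1$. For such a vector,~\eqref{eq:mu} gives $\mu_N(u)=z^N$ for all $N$, and~(a) follows by linearity.

For~(b), define on $C(\Delta^2)$ the functional $q(F)=\inf\{g(z):K_g\geq F\}$. By Lemma~\ref{lem:vertex}~(a) and since $K_1=1$, it is finite and sublinear, and $q(K_g)=g(z)$. Let $F_0=\max(K_f,0)$. The Hahn--Banach theorem provides a linear form $\lambda\leq q$ with $\lambda(F_0)=q(F_0)$. If $F\leq0$, then $\lambda(F)\leq q(F)\leq0$, so $\lambda$ is a nonnegative measure. Applying $\lambda\leq q$ to $\pm K_g$ gives $\lambda(K_g)=g(z)$. Thus $\lambda$ is as in~(a), and $q(F_0)=\int F_0\,d\lambda=\max(f(z),0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
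Consider the property
\begin{equation}
\label{eq:P}
K_f\geq0\text{ on }\Delta^2\text{ for every polynomial $f$ which is nonnegative on }[0,1].
\end{equation}
We show that~\eqref{eq:P} is equivalent to both~(b) and~(a), and then that (b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$~\eqref{eq:P}.

\medskip
\emph{Equivalence of~\eqref{eq:P} and~(b).} If~(b) holds and $f\geq0$, then $\rho^f\in\cC(\alpha)$, and $K_f\geq0$ by~\eqref{eq:cone}. Conversely, assume~\eqref{eq:P}. The probability measures $f\beta$, with $f$ a nonnegative polynomial, are weakly dense among the probability measures on $[0,1]$. By~\eqref{eq:cone} and the compactness of $\cL(\alpha)$, all the sequences in~(b) belong to $\cL(\alpha)$. There are no others, by Lemma~\ref{lem:vertex}~(c).

\medskip
\emph{Equivalence of~\eqref{eq:P} and~(a).} By the Riesz representation theorem,~\eqref{eq:P} means that for all $x,y\in\Delta$ the form $f\mapsto K_f(x,y)$ is the integration against a probability measure $\omega$ on $[0,1]$. Let $\Phi_a(t)=\sum_Nt^N/(N!\,(a)_N)$. By Lemma~\ref{lem:vertex}~(b) and~\eqref{eq:mu}, this amounts to the identity of power series
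\begin{equation}
\label{eq:product}
\prod_{i=1}^k\Phi_{\alpha_i}(u_it)=\int\Phi_{\alpha_1}(zt)\,\omega(dz),\qquad u_i=x_iy_i.
\end{equation}
For two types we have $Q_n(x,y)=\zeta_nR_n(x_1)R_n(y_1)$, and hence $K_{R_n}(x,y)=R_n(x_1)R_n(y_1)$. Theorem~\ref{thm:gasper} therefore says that, for two types with masses $a\leq b$, the identity~\eqref{eq:product} has a solution $\omega$ for all $x,y$ if and only if $a\geq1/2$ or $a+b\geq2$.

If~(a) fails, we choose $x$ and $y$ carried by the types $1$ and $2$. Then~\eqref{eq:product} reduces to the two-type identity with masses $(\alpha_1,\alpha_2)$, and for some such $x,y$ it has no solution.

If~(a) holds, we iterate the two-type formula, as is done in~\cite{gs13}. Each pair $(\alpha_1,\alpha_j)$, $j\geq2$, satisfies Gasper's condition. Given $(v,w)\in\RR_+^2\setminus\{0\}$, apply the two-type identity with $x_1=y_1=\sqrt v/(\sqrt v+\sqrt w)$, and replace $t$ by $(\sqrt v+\sqrt w)^2t$. We obtain
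$$
\Phi_{\alpha_1}(vt)\,\Phi_{\alpha_j}(wt)=\int\Phi_{\alpha_1}(zt)\,\omega^{(j)}_{v,w}(dz),
$$
where $\omega^{(j)}_{v,w}$ is a probability measure on $[0,(\sqrt v+\sqrt w)^2]$. The same is trivially true for $v=w=0$. This measure depends continuously on $(v,w)$, because its moments are polynomials in $(v,w)$. By induction on $j$, the product $\prod_{i\leq j}\Phi_{\alpha_i}(u_it)$ is a mixture of the functions $\Phi_{\alpha_1}(zt)$ with $0\leq\sqrt z\leq\sum_{i\leq j}\sqrt{u_i}$. Since $\sum_i\sqrt{x_iy_i}\leq1$, this gives~\eqref{eq:product}.

\medskip
\emph{From~(b) to~(c) and~(d).} Under~(b), the map $\nu\mapsto(\int R_n\,d\nu)_n$ is an affine homeomorphism from the probability measures on $[0,1]$ onto $\cL(\alpha)$. The extreme points are the images of the Dirac masses, and~(c) follows. Of course,~(c) implies~(d).

\medskip
\emph{From~(d) to~\eqref{eq:P}.} Let $\kappa_0$ be the unique probability measure on the extreme points with barycenter $\rho^{\rm ind}$. For $h\in\LL^\infty(\kappa_0)$, define the sequence
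$$
B(h)=\int h(\rho)\,\rho\ \kappa_0(d\rho).
$$
Clearly $B(h)\in\cC(\alpha)$ if $h\geq0$. The linear map $B$ is injective. Indeed, if $B(h)=0$, the coordinate $n=0$ gives $\int h\,d\kappa_0=0$. For small $\varepsilon>0$, $(1+\varepsilon h)\kappa_0$ is then a probability measure with barycenter $\rho^{\rm ind}$, so that $h=0$ by~(d).

Let $g$ be a polynomial with $K_g\geq0$, and take $c>\max K_g$. By~\eqref{eq:cone}, both $\rho^g$ and $\rho^{c-g}=c\rho^{\rm ind}-\rho^g$ belong to $\cC(\alpha)$. By Choquet's existence theorem, they are represented by finite nonnegative measures $\kappa$ and $\kappa'$ on the extreme points, and~(d) forces $\kappa+\kappa'=c\kappa_0$. Hence $\rho^g=B(h)$ for some $h$ with $0\leq h\leq c$. An arbitrary polynomial satisfies $K_g\geq0$ after addition of a constant. We conclude that for every polynomial $g$ there is a unique $h_g\in\LL^\infty(\kappa_0)$ with $\rho^g=B(h_g)$, that $g\mapsto h_g$ is linear, and that
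\begin{equation}
\label{eq:monotone}
K_g\geq0\quad\Longrightarrow\quad h_g\geq0.
\end{equation}

Now fix a polynomial $f$ which is nonnegative on $[0,1]$, and set
$$
\rho^*=B\big(\max(h_f,0)\big)\in\cC(\alpha).
$$
We compare $\nu_{\rho^*}$ with $f\beta$. On the one hand, $\rho^*-\rho^f=B(\max(-h_f,0))$ belongs to $\cC(\alpha)$, so Lemma~\ref{lem:vertex}~(c) gives
$$
\nu_{\rho^*}\geq f\beta.
$$
On the other hand, let $g$ be a polynomial with $K_g\geq\max(K_f,0)$. Applying~\eqref{eq:monotone} to $g$ and to $g-f$ gives $h_g\geq\max(h_f,0)$. Hence $\rho^g-\rho^*\in\cC(\alpha)$, and
$$
\nu_{\rho^*}\leq g\beta.
$$
Given $\varepsilon>0$ and $z\in[0,1]$, Lemma~\ref{lem:boundary}~(b) provides such a polynomial with $g(z)<f(z)+\varepsilon$, and then $g<f+\varepsilon$ on a neighborhood of $z$. Covering $[0,1]$ by finitely many of these neighborhoods, we get $\nu_{\rho^*}\leq(f+\varepsilon)\beta$. Since $\varepsilon$ is arbitrary, $\nu_{\rho^*}=f\beta$. In other words $\rho^f=\rho^*\in\cC(\alpha)$, and $K_f\geq0$ by~\eqref{eq:cone}. This is~\eqref{eq:P}.
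\end{proof}

\section{Application to reversible measure-valued processes}
\label{sec:semigroups}

We return to a parameter $\alpha$ with infinite support, and look for the Markov semigroups on $\LL^2(\cD_\alpha)$ which act on $\cH_n$ as multiplication by $e^{-t\lambda_n}$. The standard example is the neutral Fleming--Viot diffusion with parent-independent mutation, for which $\lambda_n=n(n+\theta-1)/2$~\cite{ethier-griffiths}. Further examples are obtained from it by subordination~\cite{gs10}. The passage from kernels to semigroups below follows the usual argument, which Bochner~\cite{bochner} used on spheres.

\begin{thm}
\label{thm:semigroups}
Assume that $\alpha$ has infinite support, and let $(\lambda_n)_{n\geq0}$ be a real sequence. Then $(e^{-t\lambda_n})_n\in\cL(\alpha)$ for all $t>0$ if and only if
\begin{equation}
\label{eq:LK}
\lambda_n=\sigma\,n(n+\theta-1)+\sum_{N=0}^\infty b_N\left(1-\frac{N_{[n]}}{(\theta+N)_n}\right),\qquad\forall n\geq0,
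\end{equation}
where $\sigma\geq0$, $b_N\geq0$ and $\sum_Nb_N/(N+1)<\infty$. The numbers $\sigma$ and $b_N$ are unique.
\end{thm}

\begin{proof}
From~\eqref{eq:r} we get $1-r_1(N)=\theta/(\theta+N)$ and
\begin{equation}
\label{eq:expansion}
\lim_{N\to\infty}N\big(1-r_n(N)\big)=\sum_{j=0}^{n-1}(\theta+2j)=n(n+\theta-1).
\end{equation}
Thus $g_n=(1-r_n)/(1-r_1)$ extends to a continuous function on $\Zb$, with $g_n(\infty)=n(n+\theta-1)/\theta$. Formula~\eqref{eq:LK} can be written $\lambda_n=\int g_n\,d\kappa$, where $\kappa$ is the finite measure on $\Zb$ given by $\kappa_\infty=\theta\sigma$ and $\kappa_N=b_N\,\theta/(\theta+N)$. By Lemma~\ref{lem:unique}~(a), the span of the $g_n$ contains the functions $(\theta+N)\varphi_j(N)=1-j\varphi_j(N)$, $j\geq0$. Uniqueness then follows from Lemma~\ref{lem:unique}~(b).

Assume that $(e^{-t\lambda_n})_n\in\cL(\alpha)$ for all $t>0$, and let $p^{(t)}$ be the measure given by Theorem~\ref{thm:infinite}. With $\kappa^{(t)}=t^{-1}(1-r_1)\,p^{(t)}$, we have
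$$
\frac{1-e^{-t\lambda_n}}t=\int g_n\,d\kappa^{(t)},\qquad\forall n\geq0.
$$
Since $g_1=1$, the total mass of $\kappa^{(t)}$ converges to $\lambda_1$ as $t\to0$. Any weak limit point $\kappa$ satisfies $\lambda_n=\int g_n\,d\kappa$ for all $n$.

Conversely, suppose first that $\sigma=0$ and that only finitely many $b_N$ are nonzero. Then $(e^{-t\lambda_n})_n$ is a Poisson mixture of termwise products of the sequences $r(N)$, and belongs to $\cL(\alpha)$ by Corollaries~\ref{cor:basic} and~\ref{cor:order}. By~\eqref{eq:expansion}, any sequence~\eqref{eq:LK} is the termwise limit, as $N\to\infty$, of
$$
\sigma N\big(1-r_n(N)\big)+\sum_{M\leq N}b_M\big(1-r_n(M)\big),
$$
and $\cL(\alpha)$ is closed.
\end{proof}

Hence each of these semigroups is that of a Fleming--Viot diffusion, run at speed $2\sigma$, combined with founder events of size $N$ occurring at rate $b_N$. The sequence $(\lambda_n)$ is always nondecreasing, and the spectral gap is attained by the linear functions:
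$$
\lambda_1=\theta\Big(\sigma+\sum_{N\geq0}\frac{b_N}{\theta+N}\Big).
$$

\begin{rem}
The subordinated diffusions form a strict subfamily. Take $\sigma=0$, $b_1=1$ and $b_N=0$ for $N\neq1$. Then $\lambda_1=\theta/(\theta+1)$ and $\lambda_n=1$ for all $n\geq2$. These numbers are not of the form $\psi(n(n+\theta-1))$ with $\psi$ the Laplace exponent of a (possibly killed) subordinator, because such a function is either constant or strictly increasing on $(0,\infty)$.
\end{rem}

\appendix

\section{Notations}
\label{sec:notation}

\subsection{Sets and measures}

$\Zb=\ZZ_+\cup\{\infty\}$.\\
$\Delta$ is the set of probability vectors in $\RR^k$, and $\cS_N=\{l\in\ZZ_+^k:|l|=N\}$.\\
$\cD_\alpha$ is the Dirichlet law with parameter $\alpha$, and $\theta$ is the total mass of $\alpha$.\\
$\beta$ is the beta law with parameters $(\alpha_1,\theta-\alpha_1)$, where $\alpha_1$ is the smallest mass.

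\subsection{Polynomials}

$\cH_n$ is the space of orthogonal polynomials of degree $n$ for $\cD_\alpha$, and $Q_n$ is its reproducing kernel.\\
$P_f$ is the universal polynomial attached to $f\in\cH_n$ (Section~\ref{sec:poly}).\\
$R_n$, $K_f$ and $\mu_N$ are defined in Subsection~\ref{sec:finite}.

\subsection{Kernels and eigenvalues}

$G_N$ is the founder kernel, with eigenvalues $r_n(N)=N_{[n]}/(\theta+N)_n$.\\
$\Pi_{M,N}$ is the death and birth kernel~\eqref{eq:Pi}, and $c_{M,N}(\rho)$ is defined by~\eqref{eq:c}.\\
$\cL(\alpha)$ is the set of Lancaster sequences, and $\cC(\alpha)=\RR_+\cL(\alpha)$.

\end{document}
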